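\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ma}{\mathfrak{a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The twisted second moment for almost all moduli]{The twisted second moment of Dirichlet $L$-functions in the full range for almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-analogue of a conjecture of Balasubramanian, Conrey and Heath-Brown predicts an asymptotic formula for the second moment of Dirichlet $L$-functions modulo $q$, twisted by Dirichlet polynomials of length $q^\kappa$, for every $\kappa<1$. We prove the formula in this whole range for almost all moduli. For any given bounded coefficients, only $O(Q^{2\kappa-1+\eps})$ moduli $q\asymp Q$ are exceptional, and the exponent in our error term for typical $q$ is best possible. For almost all $q$ one of the two polynomials may depend arbitrarily on $q$, and when $\kappa<3/5$ both may.
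\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the twisted second moment
\begin{equation}\label{basic}
\sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\ q)}\big|L(\tfrac12,\chi)\big|^2\bigg|\sum_{a\le q^\kappa}\frac{x_a\chi(a)}{\sqrt a}\bigg|^2 ,
\end{equation}
where $\chi$ runs over the primitive characters and nothing is assumed about the coefficients beyond $x_a\ll a^\eps$. For the Riemann zeta-function, Balasubramanian, Conrey and Heath-Brown \cite{BCH} evaluated the corresponding mean value when $\kappa<1/2$, and conjectured that their formula persists for all $\kappa<1$. The same range is expected for \eqref{basic}.

Iwaniec and Sarnak \cite{IS} treated \eqref{basic} for $\kappa<1/2$, and Bui, Pratt, Robles and Zaharescu \cite{BPRZ} reached $\kappa<51/101$ for prime $q$. For the zeta-function, the ranges $17/33$, $14/27$ and $207/389$ were obtained by Bettin, Chandee and Radziwi\l\l\ \cite{BCR}, by Dong, Robles and Zeindler \cite{DRZ}, and by Pascadi \cite{P}. Conrey, Iwaniec and Soundararajan \cite{CIS} covered all $\kappa<1$ after summing over $q$ with a smooth weight. In their sum the errors for different moduli may cancel, so it gives no asymptotic formula for any single modulus.

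The conjecture implies the Lindel\"of hypothesis. A proof of the generalized Riemann hypothesis has recently been announced (see \cite{A,L}), but the converse implication is not known: the Lindel\"of hypothesis bounds \eqref{basic} by $q^{1+\eps}$ without evaluating it. We use neither hypothesis.

We prove the conjectured formula, in the full range $\kappa<1$, for every modulus outside a thin exceptional set. Let $Q$ be large, let $1\le X\le Q$, and put
\[
\mathcal Q=\{Q<q\le 2Q:\ q\not\equiv2\ (\mathrm{mod}\ 4)\}.
\]
Fix $\ma\in\{0,1\}$ and set $\nu=(-1)^\ma$. We write $\sum^\nu$ for a sum over the primitive characters with $\chi(-1)=\nu$, and $\varphi^*(q)$ for the total number of primitive characters modulo $q$. We allow shifts $\alpha,\beta$, the same for all $q\in\mathcal Q$, with
\[
\mathrm{Re}(\alpha),\mathrm{Re}(\beta)\ll(\log Q)^{-1},\qquad \mathrm{Im}(\alpha),\mathrm{Im}(\beta)\ll\log Q .
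\]
For complex sequences $\bx=(x_a)$ and $\by=(y_b)$ supported on $[1,X]$, let $\|\bx\|^2=\sum_a|x_a|^2/a$ and
\[
I_q(\bx,\by)=\frac{2}{\varphi^*(q)}\ \sideset{}{^\nu}\sum_{\chi\,(\mathrm{mod}\ q)}L(\tfrac12+\alpha,\chi)L(\tfrac12+\beta,\overline\chi)\sum_{a,b}\frac{x_ay_b\,\chi(a)\overline\chi(b)}{\sqrt{ab}} .
\]
A subscript $q$ on $\zeta$ or $L$ removes the Euler factors at the primes dividing $q$. Put
\[
\mathcal M_q(a,b)=\frac{\zeta_q(1+\alpha+\beta)}{a^{1/2+\beta}b^{1/2+\alpha}}
+\Big(\frac q\pi\Big)^{-\alpha-\beta}\frac{\Gamma(\frac{1/2+\ma-\alpha}2)\Gamma(\frac{1/2+\ma-\beta}2)}{\Gamma(\frac{1/2+\ma+\alpha}2)\Gamma(\frac{1/2+\ma+\beta}2)}\,\frac{\zeta_q(1-\alpha-\beta)}{a^{1/2-\alpha}b^{1/2-\beta}},
\]
understood as a limit if $\alpha+\beta=0$. The error in the conjectured formula is
\[
E_q(\bx,\by)=I_q(\bx,\by)-\sum_{\substack{g,a,b\\(a,b)=(gab,q)=1}}\frac{x_{ga}y_{gb}}{g\sqrt{ab}}\,\mathcal M_q(a,b).
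\]

Our principal result counts the moduli for which this error is large.

\begin{theorem}\label{thm1}
Suppose that $|x_a|,|y_b|\le1$. Then, for $0<\Delta\le1$,
\[
\#\big\{q\in\mathcal Q:\ |E_q(\bx,\by)|>\Delta\big\}\ll_\eps Q^\eps\,\frac{X^2}{Q\Delta^4}.
\]
In particular, if $X=Q^\kappa$ with $\kappa<1$, and $0<\delta<(1-\kappa)/2$, then $|E_q(\bx,\by)|\le Q^{-\delta}$ for all but $O_\eps(Q^{2\kappa-1+4\delta+\eps})$ moduli $q\in\mathcal Q$.
\end{theorem}

Coefficients of size $a^\eps$ are covered by rescaling. For small $\delta$ the exceptional set is empty when $\kappa<1/2$, and has density zero whenever $\kappa<1$. The formula therefore holds for almost all members of any set of at least $Q^{2\kappa-1+\eps}$ moduli in $\mathcal Q$. Examples are the primes when $\kappa<1$, and the squares of primes when $\kappa<3/4$. Thus, for almost all primes $q$, mollified second moments can be evaluated for mollifiers of any length $q^\kappa$ with $\kappa<1$.

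In Theorem \ref{thm1} the sequences are chosen before the modulus. At the price of a larger exceptional set, one of them can be chosen afterwards, with no loss in the range of $\kappa$.

\begin{theorem}\label{thm2}
For every sequence $\by$ we have
\[
\sum_{q\in\mathcal Q}\ \sup_{\|\bx\|\le1}|E_q(\bx,\by)|^2\ll_\eps Q^\eps X\|\by\|^2 .
\]
\end{theorem}

By Cauchy's inequality this recovers the main theorem of \cite{CIS}, with the same error term, but with absolute values around the error for each $q$.

In a shorter range the exceptional set can be made independent of both sequences.

\begin{theorem}\label{thm3}
We have
\[
\sum_{q\in\mathcal Q}\ \sup_{\|\bx\|,\|\by\|\le1}|E_q(\bx,\by)|^4\ll_\eps Q^\eps\Big(\frac{X^3}{Q}+\frac{X^5}{Q^2}\Big).
\]
\end{theorem}

Hence, for given shifts and almost all $q$, the main theorem of \cite{BPRZ} holds for all coefficients at once with $3/5$ in place of $51/101$.

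Theorems \ref{thm1} and \ref{thm2} show that the error is typically $O(Q^\eps\sqrt{X/Q})$. This is its true order in general. In particular, no power saving is possible at $\kappa=1$, even for almost all $q$.

\begin{theorem}\label{thm4}
Let $\nu=1$, $\alpha=\beta=0$ and $X=Q^\kappa$ with $0<\kappa<1$ fixed. Let $x_a=1$ for $a\le X$, let $y_1=1$, and let $y_b=0$ for $b>1$. Then there is $\delta>0$ such that
\[
E_q(\bx,\by)=\big(4\zeta(\tfrac12)^2+o(1)\big)\sqrt{X/q}
\]
for all but $O(Q^{1-\delta})$ primes $q\in\mathcal Q$.
\end{theorem}

We do not settle the conjecture for every modulus. When $\kappa>1/2$ our results give no asymptotic formula for a prescribed $q$, so they complement the theorem of \cite{BPRZ} rather than contain it.

\subsection{Comparison with earlier approaches}

The papers \cite{BPRZ} and \cite{CIS} both start from the congruence $am\equiv\pm bn\ (\mathrm{mod}\ q)$. The first turns it into sums of Kloosterman fractions. The second replaces $q$ by the complementary divisor, which requires a smooth weight on $q$. Each has to assemble the main term from several pieces.

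Our starting point is the reciprocity law for the twisted second moment, discovered by Conrey \cite{C} and developed by Young \cite{Y1} and Bettin \cite{B}. It relates the moment modulo $q$, twisted by $\chi(a)\overline\chi(b)$, to moments modulo $a$ and modulo $b$. A remainder of size $q^{-1/2}$ for each pair $(a,b)$ would already confine us to $\kappa<1/2$. We therefore derive an exact version, in which $a$, $b$ and $q$ are separated and which holds for composite moduli. For prime $q$ it shows that $E_q$ is essentially a sum of two expressions of the shape
\[
\frac1{\sqrt q}\sum_{b\le X}\frac{y_b}{\sqrt b\,\varphi(b)}\sum_{\psi\,(\mathrm{mod}\ b)}\tau(\overline\psi)L(\tfrac12,\psi)^2\bigg(\sum_{a\le X}\frac{x_a\psi(a)}{\sqrt a}\bigg)\overline\psi(q).
\]
Estimating this term by term gives $X/\sqrt q$, which is the $\frac12$-barrier. However, $q$ now appears as the argument of a character, so the large sieve can be applied in $q$. This gives Theorem \ref{thm1}. For Theorem \ref{thm2} we regard $a/q$ as one variable and use Young's large sieve for rational numbers \cite{Y2}. Theorem \ref{thm3} comes from averaging the fourth Schatten norm of the matrix indexed by $(a,b)$.

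\begin{remark}
The letter $\eps$ stands for a small positive number, not always the same. We write $e(x)=e^{2\pi ix}$ and $\sigma_0=1/\log Q$. We often use the divisor bound, the bound $\varphi^*(q)\gg q^{1-\eps}$ for $q\in\mathcal Q$, and the fact that $|n^\alpha|$, $|n^\beta|$ and $n^{\sigma_0}$ are $\asymp1$ for $n\le Q^{O(1)}$.
\end{remark}

\section{Initial manipulations}

For primitive $\chi$ modulo $q$ of parity $\nu$, the functional equation reads
\begin{equation}\label{fe}
L(s,\chi)=\tau(\chi)q^{-s}\gamma(s)L(1-s,\overline\chi),\qquad
\gamma(s)=i^{-\ma}\pi^{s-1/2}\frac{\Gamma(\frac{1-s+\ma}2)}{\Gamma(\frac{s+\ma}2)},
\end{equation}
where $\tau(\chi)$ is the Gauss sum. The function $\gamma$ is holomorphic for $\mathrm{Re}(s)<1$. It satisfies $\gamma(s)\gamma(1-s)=\nu$ and
\begin{equation}\label{gammaint}
\gamma(s)=\int_0^\infty\big(e(-x)+\nu e(x)\big)x^{-s}\,dx\qquad(0<\mathrm{Re}(s)<1).
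\end{equation}

\begin{lemma}[Orthogonality]\label{ortho}
If $(m,q)=1$, then
\[
2\sideset{}{^\nu}\sum_{\chi\,(\mathrm{mod}\ q)}\tau(\overline\chi)\chi(m)=\sum_{\substack{vw=q\\(v,w)=1}}\mu^2(v)\varphi(w)\Big(e\Big(\frac{m\overline v}{w}\Big)+\nu e\Big(-\frac{m\overline v}{w}\Big)\Big).
\]
\end{lemma}

\begin{proof}
This is well known (see \cite{IS}). Opening the Gauss sum gives
\[
\sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\ q)}\tau(\overline\chi)\chi(m)=\sum_{vw=q}\mu(v)\varphi(w)\sum_{\substack{y\,(\mathrm{mod}\ q),\ (y,q)=1\\ y\equiv m\,(\mathrm{mod}\ w)}}e\Big(\frac yq\Big).
\]
The inner sum is $\mu(v)e(m\overline v/w)$ if $(v,w)=1$, and vanishes otherwise. The parity is detected by $1+\nu\chi(-1)$.
\end{proof}

For $\eta=\pm1$ define
\begin{align*}
V(x)&=\frac1{2\pi i}\int_{(2)}\gamma(\tfrac12+\beta-z)x^{-z}e^{z^2}\frac{dz}z,\\
W_\eta(s)&=\int_0^\infty V(x)\big(\eta e(x)+\nu e(-x)\big)x^{s-1}\,dx .
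\end{align*}
A tilde over a quantity indicates that $\alpha$ and $\beta$ have been interchanged in its definition.

\begin{lemma}[The weights]\label{weights}
The function $W_\eta$ is holomorphic for $\mathrm{Re}(s)>0$, and for every $j\geq 0$
\begin{equation}\label{Wbound}
W_\eta(s)\ll_{j,\eps}Q^\eps(1+|s|)^{-j}\qquad(\sigma_0\le\mathrm{Re}(s)\le2).
\end{equation}
Moreover
\begin{equation}\label{Wvalues}
W_1(\tfrac12+\beta)=\tfrac12,\qquad W_1(\tfrac12-\alpha)+\widetilde W_1(\tfrac12-\beta)=\nu\gamma(\tfrac12+\alpha)\gamma(\tfrac12+\beta).
\end{equation}
\end{lemma}

\begin{proof}
In the definition of $V$, move the contour far to the right if $x\ge1$, and to $\mathrm{Re}(z)=-1/3$ if $x<1$. Stirling's formula gives $(x\frac d{dx})^jV(x)\ll_{j,C,\eps}Q^\eps(1+x)^{-C}$. Integration by parts now yields \eqref{Wbound}.

Let $\mathrm{Re}(s)=1/2+O(\sigma_0)$ and take the contour for $V$ to be $\mathrm{Re}(z)=1/4$. By \eqref{gammaint},
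\[
W_1(s)=\frac\nu{2\pi i}\int_{(1/4)}\gamma(\tfrac12+\beta-z)\gamma(1-s+z)e^{z^2}\frac{dz}z .
\]
The interchange is justified by dominated convergence, since the $x$-integrals over $[0,Y]$ are $O(1+|s-z|)$ uniformly in $Y$. At $s=\frac12+\beta$ the product of the two factors $\gamma$ is $\nu$, and the right side equals $\frac12$. In the formula for $\widetilde W_1(\frac12-\beta)$, replace $z$ by $-z$. The second sum in \eqref{Wvalues} then becomes the residue at $z=0$ of $\nu\gamma(\frac12+\beta-z)\gamma(\frac12+\alpha+z)e^{z^2}/z$.
\end{proof}

We write $\psi^*$ for the primitive character inducing $\psi$, and put
\[
P_w(s,\psi)=\prod_{p\mid w}\Big(1-\frac{\psi(p)}{p^{1/2+s+\alpha}}\Big)\Big(1-\frac{\psi(p)}{p^{1/2+s-\beta}}\Big).
\]

\begin{proposition}[Reciprocity]\label{recip}
Let $q\in\mathcal Q$, and let $a,b\le Q$ satisfy $(a,b)=(ab,q)=1$. Then
\begin{multline*}
\frac2{\varphi^*(q)}\ \sideset{}{^\nu}\sum_{\chi\,(\mathrm{mod}\ q)}L(\tfrac12+\alpha,\chi)L(\tfrac12+\beta,\overline\chi)\chi(a)\overline\chi(b)\\
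=\mathcal M_q(a,b)+R_q(a,b)+\widetilde R_q(b,a),
\end{multline*}
where
\begin{multline}\label{Rdef}
R_q(a,b)=\frac{q^{-1/2-\beta}}{\varphi^*(q)}\sum_{\substack{vw=q\\(v,w)=1}}\mu^2(v)\varphi(w)\sum_{\psi\,(\mathrm{mod}\ bv)}\psi(a)\overline\psi(w)\\
\times\frac1{2\pi i}\int_{(\sigma_0)}W_{\psi(-1)}(s)\Big(\frac{bq}a\Big)^sC(s,\psi)P_w(s,\psi)\,ds .
\end{multline}
The function $C(s,\psi)$, given by \eqref{Cdef} below, depends on $b$ and $v$ but not on $a$ or $w$. On the line $\mathrm{Re}(s)=\sigma_0$ it satisfies
\begin{equation}\label{Cbound}
C(s,\psi)\ll_\eps \frac{Q^\eps}{\sqrt{bv}}\,\big|L(\tfrac12+s+\alpha,\psi^*)L(\tfrac12+s-\beta,\psi^*)\big| .
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that $\alpha+\beta\neq0$. The entire function
\[
H(z)=L(\tfrac12+\alpha+z,\chi)L(\tfrac12+\beta-z,\overline\chi)(b/a)^ze^{z^2}
\]
satisfies
\[
H(0)=\frac1{2\pi i}\int_{(2)}\big(H(z)+H(-z)\big)\frac{dz}z .
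\]
Multiply by $2\chi(a)\overline\chi(b)/\varphi^*(q)$, sum over $\chi$, and let $J(a,b)$ be the contribution of $H(z)$. Replacing $\chi$ by $\overline\chi$ shows that $H(-z)$ contributes $\widetilde J(b,a)$.

Put $\sigma(n)=\sum_{mh=n}m^{-\alpha}h^\beta$. Applying \eqref{fe} to the second $L$-function in $H(z)$ gives
\[
J(a,b)=\frac{2q^{-1/2-\beta}}{\varphi^*(q)}\sum_{(n,q)=1}\frac{\sigma(n)}{\sqrt n}V\Big(\frac{na}{bq}\Big)\sideset{}{^\nu}\sum_{\chi\,(\mathrm{mod}\ q)}\tau(\overline\chi)\chi(na\overline b).
\]
We apply Lemma \ref{ortho}, followed by the identities
\begin{align*}
e\Big(\pm\frac{na\overline{bv}}w\Big)&=e\Big(\pm\frac{na}{bq}\Big)e\Big(\mp\frac{na\overline w}{bv}\Big),\\
e\Big(\mp\frac{na\overline w}{bv}\Big)&=\frac1{\varphi(bv)}\sum_{\psi\,(\mathrm{mod}\ bv)}\psi(\mp a)\overline\psi(w)\tau(\overline\psi,n).
\end{align*}
Here $\tau(\overline\psi,n)=\sum_{y\,(\mathrm{mod}\ bv)}\overline\psi(y)e(ny/(bv))$, and both identities are valid because $(aw,bv)=1$. After Mellin inversion, $J(a,b)$ equals the right side of \eqref{Rdef} with the contour at $\mathrm{Re}(s)=2$, and with $C(s,\psi)P_w(s,\psi)$ replaced by
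\begin{equation}\label{Z}
Z(s,\psi)=\frac1{\varphi(bv)}\sum_{(n,q)=1}\frac{\sigma(n)\tau(\overline\psi,n)}{n^{1/2+s}} .
\end{equation}

Let $k$ be the quotient of $bv$ by the conductor of $\psi$. Detecting $(y,k)=1$ with the M\"obius function gives
\[
\tau(\overline\psi,n)=\tau(\overline{\psi^*})\sum_{d\mid(n,k)}d\,\mu(k/d)\overline{\psi^*}(k/d)\psi^*(n/d).
\]
We also have the Hecke relation $\sigma(dn)=\sum_{r\mid(d,n)}\mu(r)r^{\beta-\alpha}\sigma(d/r)\sigma(n/r)$. For $d\mid k$, the condition $(d,q)=1$ is equivalent to $(d,v)=1$. Hence $Z(s,\psi)=C(s,\psi)P_w(s,\psi)$, where
\begin{multline}\label{Cdef}
C(s,\psi)=\frac{\tau(\overline{\psi^*})}{\varphi(bv)}L_v(\tfrac12+s+\alpha,\psi^*)L_v(\tfrac12+s-\beta,\psi^*)\\
\times\sum_{\substack{d\mid k\\(d,v)=1}}d^{1/2-s}\mu(k/d)\overline{\psi^*}(k/d)\sum_{r\mid d}\frac{\mu(r)\psi^*(r)\sigma(d/r)}{r^{1/2+s+\alpha-\beta}} .
\end{multline}
Since $|\tau(\overline{\psi^*})|\sqrt k=\sqrt{bv}$, the bound \eqref{Cbound} follows.

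Now move the contour to $\mathrm{Re}(s)=\sigma_0$. The new integral gives $R_q(a,b)$. Poles occur only for the principal character, at $s=\frac12+\beta$ and $s=\frac12-\alpha$. For that character $k=bv$, and at $s=\frac12+\beta$ the double sum in \eqref{Cdef} equals
\[
\mu(v)\Big(\mu*\frac{\mu(n)}{n^{1+\alpha+\beta}}*\frac1{n^{\alpha+\beta}}*1\Big)(b)=\frac{\mu(v)\varphi(b)}{b^{1+\alpha+\beta}} .
\]
The residue of \eqref{Z} at this point is therefore
\[
\frac{\mu(v)}{\varphi(v)}\,\frac{\varphi(q)}q\,\frac{\zeta_q(1+\alpha+\beta)}{b^{1+\alpha+\beta}} .
\]
The residue at $s=\frac12-\alpha$ follows from the symmetry $(\alpha,\beta)\mapsto(-\beta,-\alpha)$ of $\sigma(n)$. A check at prime powers shows that
\[
\frac{\varphi(q)}q\sum_{\substack{vw=q\\(v,w)=1}}\frac{\mu(v)\varphi(w)}{\varphi(v)}=\varphi^*(q).
\]
We conclude that
\begin{multline*}
J(a,b)=W_1(\tfrac12+\beta)\frac{\zeta_q(1+\alpha+\beta)}{a^{1/2+\beta}b^{1/2+\alpha}}\\
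+W_1(\tfrac12-\alpha)q^{-\alpha-\beta}\frac{\zeta_q(1-\alpha-\beta)}{a^{1/2-\alpha}b^{1/2-\beta}}+R_q(a,b).
\end{multline*}
Adding $\widetilde J(b,a)$ and using \eqref{Wvalues} completes the proof.
\end{proof}

Set $R_q(a,b)=0$ unless $(a,b)=(ab,q)=1$, and define
\[
\mathcal R_q(\bx,\by)=\sum_{a,b}\frac{x_ay_b}{\sqrt{ab}}R_q(a,b).
\]
With $\bx^{(g)}=(x_{ga})_{a\ge1}$, Proposition \ref{recip} gives
\begin{equation}\label{Edecomp}
E_q(\bx,\by)=\sum_{\substack{g\le X\\(g,q)=1}}\frac1g\Big(\mathcal R_q\big(\bx^{(g)},\by^{(g)}\big)+\widetilde{\mathcal R}_q\big(\by^{(g)},\bx^{(g)}\big)\Big).
\end{equation}
Our hypotheses are symmetric in the shifts, so every bound for $\mathcal R_q$ also holds for $\widetilde{\mathcal R}_q$.

It remains to separate the variables. Consider parameters
\begin{equation}\label{params}
s\in\sigma_0+i\mathbb R,\qquad\eta=\pm1,\qquad v,d_1,d_2\le2Q .
\end{equation}
For $(b,v)=1$ and $\psi$ modulo $bv$, put
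\[
c(\psi)=\mathbf 1_{\psi(-1)=\eta}\,\psi(d_1d_2)C(s,\psi),\qquad
U_w(a,b)=\sum_{\psi\,(\mathrm{mod}\ bv)}c(\psi)\psi(a)\overline\psi(w).
\]
Let $U_w(a,b)=0$ if $(b,v)>1$. Note that $U_w(a,b)$ also vanishes unless $(aw,bv)=1$. Expanding $P_w$ in \eqref{Rdef}, we find for all $a,b\le Q$ that
\begin{equation}\label{sep}
R_q(a,b)=\sum_\eta\int_{(\sigma_0)}\sum_{vw=q}\ \sum_{d_1,d_2\mid w}\lambda\,\Big(\frac ba\Big)^s\mathbf 1_{(a,w)=1}U_w(a,b)\,ds .
\end{equation}
The coefficient $\lambda$ depends on $w$ and on the parameters \eqref{params}, but not on $a$ or $b$. By \eqref{Wbound},
\begin{equation}\label{lambda}
\lambda\ll_{j,\eps}\frac{Q^{-1/2+\eps}}{v\sqrt{d_1d_2}\,(1+|s|)^j}.
\end{equation}
From now on $Y\lesssim Y'$ means that $Y\ll_\eps Q^\eps(2+|s|)^{O(1)}Y'$, uniformly in the parameters \eqref{params}.

\begin{lemma}\label{transfer}
Let $k\in\{2,4\}$ and $K>0$. Suppose that for each choice of the parameters \eqref{params} we have numbers $N_w\ge0$ with $\sum_{w\le2Q}N_w^k\lesssim v^{k-1}K$. Then
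\[
\sum_{q\in\mathcal Q}\bigg(\sum_\eta\int_{(\sigma_0)}\sum_{vw=q}\ \sum_{d_1,d_2\mid w}|\lambda|N_w\,|ds|\bigg)^k\ll_\eps Q^{-k/2+\eps}K .
\]
\end{lemma}

\begin{proof}
For each $q$ there are $O(Q^\eps)$ triples $(v,d_1,d_2)$. By H\"older's inequality and \eqref{lambda}, the left side is
\[
\ll Q^{-k/2+\eps}\sum_\eta\int_{(\sigma_0)}\ \sum_{v,d_1,d_2\le2Q}\frac1{v^k(d_1d_2)^{k/2}}\sum_{w\le2Q}N_w^k\,\frac{|ds|}{(1+|s|)^j}.
\]
Take $j$ large. Each of the sums over $v,d_1,d_2$ costs at most a logarithm.
\end{proof}

\section{Main propositions}

In this section the parameters \eqref{params} are fixed, and we estimate the matrices $U_w$ on average over $w$. The variables $b,f,\ell$ are always coprime to $v$, with $b\le Q$ and $f\ell\le Q$. The letter $F$ runs over the powers of $2$, and $f\sim F$ means $F\le f<2F$.

For $\psi$ modulo $bv$, let $f(\psi)$ be the greatest common divisor of $b$ and the conductor of $\psi$. Let $\Psi(f,\ell)$ be the set of characters modulo $f\ell v$ with $f(\psi)=f$. Its members are the functions
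\begin{equation}\label{Psi}
\psi(n)=\chi(n)\theta(n)\mathbf 1_{(n,\ell)=1},
\end{equation}
with $\chi$ primitive modulo $f$ and $\theta$ any character modulo $v$. In particular $\#\Psi(f,\ell)\le fv$.

We need three lemmas. The first collects standard moment bounds, the last of which is essentially Huxley's eighth moment estimate \cite{H}.

\begin{lemma}\label{moments}
For $1\le A\le Q$ and any complex numbers $z_a$ we have
\begin{align}
\sum_{\psi\in\Psi(f,\ell)}|c(\psi)|^2&\lesssim\frac1\ell,\label{m1}\\
\sum_{f\sim F}\sum_{\psi\in\Psi(f,\ell)}|c(\psi)|^2\bigg|\sum_{a\le A}z_a\psi(a)\bigg|^2&\lesssim\frac{F+A}\ell\sum_{a\le A}|z_a|^2,\label{m2}\\
\sum_{f\sim F}\sum_{\psi\in\Psi(f,\ell)}|c(\psi)|^4&\lesssim\frac1{\ell^2}.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
For fixed $\ell$ the characters $\psi^*$ are distinct, and their conductors are $fv'$ with $v'\mid v$. Let $f\sim F$, and let $u$ be $\frac12+s+\alpha$ or $\frac12+s-\beta$. By the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and partial summation, there is $N\lesssim\sqrt{Fv}$, independent of $\psi$, such that
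\[
L(u,\psi^*)\lesssim\max_{N'\le N}\bigg|\sum_{n\le N'}\frac{\psi^*(n)}{\sqrt n}\bigg|
\ll\int_{-1/2}^{1/2}|D_\xi(\psi^*)|\min\big(N,|\xi|^{-1}\big)\,d\xi .
\]
Here $D_\xi(\psi^*)=\sum_{n\le N}\psi^*(n)e(n\xi)/\sqrt n$. For $\psi^*=1$ the first bound is trivial. By \eqref{Cbound} and H\"older's inequality, it suffices to prove the lemma with $|c(\psi)|$ replaced by $(F\ell v)^{-1/2}|D_\xi(\psi^*)|^2$, uniformly in $\xi$.

The polynomial $D_\xi^2$ has length $\lesssim Fv$, so \eqref{m1} follows from orthogonality modulo $fv'$. For fixed $v'$, the reduced fractions with denominators $fv'$, $f\sim F$, are at least $1/(4F^2v)$ apart. The large sieve \cite[Theorem 7.7]{IK} and the usual passage through Gauss sums therefore give
\[
\sum_{f\sim F}\ \sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\ fv')}\bigg|\sum_{n\le M}t_n\chi(n)\bigg|^2\ll(F^2v+M)\sum_{n\le M}|t_n|^2 .
\]
For \eqref{m2}, apply this to $D_\xi(\psi^*)^2\sum_{(a,\ell v)=1}z_a\psi^*(a)$, where $M\lesssim FvA$. For \eqref{m3}, apply it to $D_\xi^4$, where $M\lesssim F^2v^2$. In each case the divisor bound controls $\sum|t_n|^2$.
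\end{proof}

The next lemma is a large sieve inequality that admits imprimitive characters.

\begin{lemma}\label{imprim}
For $B\le Q$ and any complex numbers $z(\psi)$,
\[
\sum_{w\le2Q}\bigg|\sum_{b\le B}\ \sum_{\psi\,(\mathrm{mod}\ bv)}z(\psi)\overline\psi(w)\bigg|^2
\ll_\eps Q^\eps\sum_{f\ell\le B}\big(Q\ell+f^2\ell^2v\big)\sum_{\psi\in\Psi(f,\ell)}|z(\psi)|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_f\subset\mathbb Q/\mathbb Z$ consist of the fractions whose exact denominator is $fv'$ for some $v'\mid v$. These sets are disjoint, and there is a Fourier expansion
\[
\sum_{\psi\,(\mathrm{mod}\ bv)}z(\psi)\overline\psi(w)=\sum_{f\mid b}\sum_{\xi\in\mathcal F_f}\Phi_b(\xi)e(\xi w).
\]
The Fourier coefficient of $\overline\psi$ at $\xi$ vanishes unless the conductor of $\psi$ divides the denominator of $\xi$. So only the characters with $f(\psi)\mid f$ contribute to $\Phi_b$ on $\mathcal F_f$, and Parseval's identity gives
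\[
\sum_{\xi\in\mathcal F_f}|\Phi_b(\xi)|^2\le\sum_{\substack{\psi\,(\mathrm{mod}\ bv)\\ f(\psi)\mid f}}|z(\psi)|^2 .
\]
The points of $\bigcup_{f\sim F}\mathcal F_f$ are at least $1/(4F^2v)$ apart. Apply the additive large sieve for each $F$, and then Cauchy's inequality to the sum over the multiples $b$ of $f$. The left side in the lemma is then
\begin{align*}
&\ll Q^\eps\sum_f(Q+f^2v)\sum_{\xi\in\mathcal F_f}\bigg|\sum_{\substack{b\le B\\ f\mid b}}\Phi_b(\xi)\bigg|^2\\
&\ll Q^\eps\sum_{b\le B}\sum_{f\mid b}(Q+f^2v)\frac bf\sum_{\substack{\psi\,(\mathrm{mod}\ bv)\\ f(\psi)\mid f}}|z(\psi)|^2 .
\end{align*}
Finally, $(Q+f^2v)b/f\le Qb/f(\psi)+b^2v$, and $b$ has $O(Q^\eps)$ divisors.
\end{proof}

\begin{lemma}[Young]\label{young}
For $B,N\ge1$ and any complex numbers $z(\chi,\theta)$,
\begin{multline*}
\sum_{\substack{aw\le N\\(a,w)=1}}\bigg|\sum_{f\le B}\ \sideset{}{^*}\sum_{\chi\,(\mathrm{mod}\ f)}\ \sum_{\theta\,(\mathrm{mod}\ v)}z(\chi,\theta)\,\chi\theta(a)\,\overline{\chi\theta}(w)\bigg|^2\\
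\ll_\eps(BNv)^\eps(B^2v+N)\sum_{\chi,\theta}|z(\chi,\theta)|^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Theorem 1.1 of \cite{Y2}, with $k=v$ and $T=1$, is the dual inequality for dyadic ranges of $f$ and $aw$, with an extra factor $(a/w)^{it}$ and an integration over $1/2\le t\le1$. The integral is removed, at the cost of logarithms, by the inequality $|S(1)|^2\ll\int_{1/2}^1(|S(t)|^2+|S'(t)|^2)\,dt$. The remaining factor $(a/w)^i$ is absorbed into the coefficients. We then sum over the dyadic ranges and dualize.
\end{proof}

Theorem \ref{thm1} rests on the following proposition. Characters of small conductor are estimated for each $w$, and the others on average. For $F_0>0$, write $U_w=U_w^\flat+U_w^\sharp$, where $U_w^\flat$ contains the characters with $f(\psi)\le F_0$.

\begin{proposition}\label{prop1}
Let $1\le A,B\le Q$ and $x_a,y_b\ll1$. For $\bullet\in\{\flat,\sharp\}$ put
\[
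S_w^\bullet=\sum_{\substack{a\le A\\(a,w)=1}}\sum_{b\le B}\frac{x_ay_b}{\sqrt{ab}}U^\bullet_w(a,b).
\]
Then $S_w^\flat\lesssim\sqrt{vF_0(A+B)}$ for each $w\le2Q$, and
\[
\sum_{w\le2Q}|S_w^\sharp|^2\lesssim Q\Big(1+\frac A{F_0}\Big)+vB(A+B).
\]
\end{proposition}

\begin{proof}
For $d\le A$ and $\psi$ modulo $bv$, let
\[
z_d(\psi)=\frac{y_b}{\sqrt b}\,c(\psi)\sum_{\substack{a\le A\\ d\mid a}}\frac{x_a\psi(a)}{\sqrt a}.
\]
Then $S_w^\bullet=\sum_{d\mid w}\mu(d)\sum_b\sum_\psi z_d(\psi)\overline\psi(w)$, with the appropriate restriction on $f(\psi)$. By \eqref{m2},
\begin{equation}\label{zd}
\sum_{f\sim F}\sum_{\psi\in\Psi(f,\ell)}|z_d(\psi)|^2\lesssim\frac{F+A}{dF\ell^2}.
\end{equation}
This sum has $O(F^2v)$ terms. Cauchy's inequality therefore gives
\[
S_w^\flat\lesssim\sum_{F\le\min(F_0,B)}\ \sum_{\ell\le B}\frac{\sqrt{vF(F+A)}}\ell\lesssim\sqrt{vF_0(A+B)} .
\]
For $S_w^\sharp$, apply Cauchy's inequality to the sum over $d\mid w$ and then drop the condition $d\mid w$. Lemma \ref{imprim} and \eqref{zd} give
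\begin{align*}
\sum_{w\le2Q}|S_w^\sharp|^2&\lesssim\sum_{d\le A}\ \sum_{F_0/2<F\le B}\ \sum_{\ell\le B/F}\big(Q\ell+F^2\ell^2v\big)\frac{F+A}{dF\ell^2}\\
&\lesssim Q\Big(1+\frac A{F_0}\Big)+vB(A+B).\qedhere
\end{align*}
\end{proof}

The next proposition serves for Theorem \ref{thm2}.

\begin{proposition}\label{prop2}
For any complex numbers $z_n$, $n\le X$, we have
\begin{align}
\sum_{w\le2Q}\ \sum_{b\le X}\bigg|\sum_{\substack{a\le X\\(a,w)=1}}z_aU_w(a,b)\bigg|^2&\lesssim vQX\sum_n|z_n|^2,\label{p2a}\\
\sum_{w\le2Q}\ \sum_{\substack{a\le X\\(a,w)=1}}\bigg|\sum_{b\le X}z_bU_w(a,b)\bigg|^2&\lesssim vQX\sum_n|z_n|^2.\label{p2b}
\end{align}
\end{proposition}

\begin{proof}
In \eqref{p2a}, remove the condition $(a,w)=1$ as in the last proof. For each $b$, sum over $w$ using the orthogonality of characters modulo $bv$. Since $2Q+bv\ll vQ$, the left side is
\[
\lesssim vQ\sum_{d\le X}\sum_{b\le X}\ \sum_{\psi\,(\mathrm{mod}\ bv)}|c(\psi)|^2\bigg|\sum_{\substack{a\le X\\ d\mid a}}z_a\psi(a)\bigg|^2
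\lesssim vQX\sum_{d\le X}\sum_{\substack{a\le X\\ d\mid a}}|z_a|^2
\]
by \eqref{m2}. This proves \eqref{p2a}.

In \eqref{p2b}, sort the characters into the sets $\Psi(f,\ell)$ and apply Cauchy's inequality in $\ell$. The left side is
\[
\lesssim\sum_{\ell\le X}\ell\sum_{\substack{aw\le2QX\\(a,w)=1}}\bigg|\sum_{f\le X/\ell}z_{f\ell}\sum_{\psi\in\Psi(f,\ell)}c(\psi)\psi(a)\overline\psi(w)\bigg|^2 .
\]
The factor $\mathbf 1_{(aw,\ell)=1}$ coming from \eqref{Psi} only restricts the sum over $a$ and $w$, so it may be dropped. By Lemma \ref{young} and \eqref{m1}, the expression is
\[
\lesssim(X^2v+QX)\sum_{f\ell\le X}|z_{f\ell}|^2\lesssim vQX\sum_n|z_n|^2 .\qedhere
\]
\end{proof}

Finally, for Theorem \ref{thm3} we bound the $\ell^2$ operator norm $\|U_w\|_{\mathrm{op}}$ of the matrix $(U_w(a,b))_{a,b\le X}$.

\begin{proposition}\label{prop3}
We have
\[
\sum_{w\le2Q}\|U_w\|_{\mathrm{op}}^4\lesssim v^3X^3(Q+X^2).
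\]
\end{proposition}

\begin{proof}
The operator norm of $U_wU_w^*$ is at most its Hilbert--Schmidt norm, so
\[
\|U_w\|_{\mathrm{op}}^4\le\sum_{a,a'\le X}\bigg|\sum_{b\le X}U_w(a,b)\overline{U_w(a',b)}\bigg|^2 .
\]
We have $U_w(a,b)\overline{U_w(a',b)}=\sum_{\omega\,(\mathrm{mod}\ bv)}z_{a,a'}(\omega)\overline\omega(w)$, where
\[
z_{a,a'}(\omega)=\omega(a)\sum_{\psi\,(\mathrm{mod}\ bv)}c(\psi\omega)\overline{c(\psi)}\,\psi(a)\overline\psi(a').
\]
Orthogonality in $a$, followed by Cauchy's inequality in $\psi$, gives
\[
\sum_{a,a'\le X}|z_{a,a'}(\omega)|^2\le X(X+bv)\sum_\psi|c(\psi\omega)c(\psi)|^2\le2vX^2\sum_\psi|c(\psi)|^4 .
\]
We now apply Lemma \ref{imprim} for each pair $(a,a')$. For fixed $b$, the weights which that lemma attaches to the characters $\omega$ modulo $bv$ add up to at most
\[
\sum_{f\ell=b}fv\,(Q\ell+b^2v)\lesssim v^2X(Q+X^2).
\]
Hence
\[
\sum_{w\le2Q}\|U_w\|_{\mathrm{op}}^4\lesssim v^3X^3(Q+X^2)\sum_{b\le X}\ \sum_{\psi\,(\mathrm{mod}\ bv)}|c(\psi)|^4,
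\]
and the last double sum is $\lesssim1$ by \eqref{m3}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Splitting by the conductor}

Inserting $U_w=U_w^\flat+U_w^\sharp$ in \eqref{sep} gives decompositions $\mathcal R_q=\mathcal R_q^\flat+\mathcal R_q^\sharp$ and $E_q=E_q^\flat+E_q^\sharp$. Suppose that $\bx$ and $\by$ are bounded by $1$ and supported on $[1,A]$ and $[1,B]$, respectively. The sequences $x_aa^{-s}$ and $y_bb^s$ are bounded on $\mathrm{Re}(s)=\sigma_0$, so Proposition \ref{prop1} applies to them. Its first part and \eqref{lambda} give
\begin{equation}\label{flat}
\mathcal R_q^\flat(\bx,\by)\ll_\eps Q^\eps\sqrt{F_0(A+B)/Q}
\end{equation}
for every $q\in\mathcal Q$. Its second part and Lemma \ref{transfer} with $k=2$ give
\begin{equation}\label{sharp}
\sum_{q\in\mathcal Q}|\mathcal R_q^\sharp(\bx,\by)|^2\ll_\eps Q^\eps\Big(1+\frac A{F_0}+\frac{B(A+B)}Q\Big).
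\end{equation}

\subsection{Counting the exceptional moduli}

Take $A=B=X$ and fix $\eps>0$. The sum over $g$ in \eqref{Edecomp} costs only logarithms. By \eqref{flat} there is a constant $C_\eps$, independent of $F_0$, such that
\[
|E_q^\flat(\bx,\by)|\le C_\eps Q^\eps\sqrt{F_0X/Q}.
\]
We choose $F_0=\Delta^2Q^{1-2\eps}/(4C_\eps^2X)$, which makes the right side equal to $\Delta/2$. Every modulus counted in the theorem then has $|E_q^\sharp(\bx,\by)|>\Delta/2$.

If $F_0\ge X$, then $E_q^\sharp=0$ and there are no such moduli. Otherwise \eqref{sharp} gives
\[
\sum_{q\in\mathcal Q}|E_q^\sharp(\bx,\by)|^2\ll Q^\eps\Big(\frac X{F_0}+\frac{X^2}Q\Big)\ll Q^{3\eps}\frac{X^2}{Q\Delta^2},
\]
since $\Delta\le1$. The theorem follows from Chebyshev's inequality.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Both proofs use the inequality
\begin{equation}\label{gsum}
\sum_{g\le X}\frac1g\big\|\bx^{(g)}\big\|^2=\sum_{ga\le X}\frac{|x_{ga}|^2}{ga}\ll_\eps Q^\eps\|\bx\|^2 .
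\end{equation}

\subsection{Proof of Theorem \ref{thm2}}

Put
\[
\mathcal N_q(\by)=\sup_{\|\bx\|\le1}|\mathcal R_q(\bx,\by)|+\sup_{\|\bx\|\le1}|\widetilde{\mathcal R}_q(\by,\bx)| .
\]
Insert \eqref{sep} in each term and apply Cauchy's inequality in the variable carrying $\bx$. For the first term we use \eqref{p2b} with $z_n=y_nn^{s-1/2}$. For the second we use \eqref{p2a} with $z_n=y_nn^{-s-1/2}$. Lemma \ref{transfer}, with $k=2$ and $K=QX\|\by\|^2$, then gives
\[
\sum_{q\in\mathcal Q}\mathcal N_q(\by)^2\ll Q^\eps X\|\by\|^2 .
\]
By \eqref{Edecomp}, Cauchy's inequality and \eqref{gsum},
\[
\sup_{\|\bx\|\le1}|E_q(\bx,\by)|^2\ll Q^\eps\sum_{g\le X}\frac1g\,\mathcal N_q\big(\by^{(g)}\big)^2 .
\]
Summing over $q$ and applying \eqref{gsum} to $\by$ finishes the proof.

\subsection{Proof of Theorem \ref{thm3}}

Let $\|\mathcal R_q\|$ be the supremum of $|\mathcal R_q(\bx,\by)|$ over $\|\bx\|,\|\by\|\le1$. By \eqref{Edecomp} and \eqref{gsum},
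\[
\sup_{\|\bx\|,\|\by\|\le1}|E_q(\bx,\by)|\ll Q^\eps\big(\|\mathcal R_q\|+\|\widetilde{\mathcal R}_q\|\big).
\]
The factor $(b/a)^s\mathbf 1_{(a,w)=1}$ in \eqref{sep} multiplies $U_w$ on each side by a bounded diagonal matrix. So Proposition \ref{prop3} and Lemma \ref{transfer}, with $k=4$ and $N_w=\|U_w\|_{\mathrm{op}}$, give
\[
\sum_{q\in\mathcal Q}\|\mathcal R_q\|^4\ll Q^{-2+\eps}X^3(Q+X^2).
\]
The same bound holds for $\widetilde{\mathcal R}_q$, and the theorem follows.

\section{Proof of Theorem \ref{thm4}}

Only $g=1$ contributes to \eqref{Edecomp}, and $\widetilde{\mathcal R}_q=\mathcal R_q$ because the shifts vanish. Thus
\[
E_q(\bx,\by)=\sum_{a\le X}\frac{R_q(a,1)}{\sqrt a}+\mathcal R_q(\by,\bx).
\]

For the second term we use \eqref{sharp} with $A=1$, $B=X$ and $F_0=1/2$, so that $\mathcal R_q=\mathcal R_q^\sharp$. This gives
\[
\sum_{q\in\mathcal Q}|\mathcal R_q(\by,\bx)|^2\ll Q^\eps(1+X^2/Q).
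\]
Hence $|\mathcal R_q(\by,\bx)|\le Q^{-\delta}\sqrt{X/Q}$ for all but $O\big(Q^{2\delta+\eps}(Q/X+X)\big)$ moduli. Since $0<\kappa<1$, this number is $O(Q^{1-\delta})$ when $\delta$ is small enough.

Now let $q$ be prime. Then $R_q(a,1)$ consists of the terms $v=1$ and $v=q$ in \eqref{Rdef}. By Cauchy's inequality and \eqref{m1} with $f=\ell=1$, the term $v=q$ is $O(q^{-1+\eps})$. The term $v=1$ equals
\[
\frac{q-1}{(q-2)\sqrt q}\cdot\frac1{2\pi i}\int_{(\sigma_0)}W_1(s)\Big(\frac qa\Big)^s\zeta_q(\tfrac12+s)^2\,ds .
\]
The contour shift in the proof of Lemma \ref{weights} shows that $(x\frac d{dx})^j(V(x)-1)\ll_jx^{1/3}$ for $x\le1$. So $W_1$ continues to $\mathrm{Re}(s)>-1/3$ with rapid decay on vertical lines. Its only singularity there is a simple pole at $s=0$ with residue $2$. Moving the contour to $\mathrm{Re}(s)=-1/4$, we obtain
\[
R_q(a,1)=\frac{2\zeta(\frac12)^2+O\big((a/q)^{1/4}\big)}{\sqrt q}.
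\]
Summing against $a^{-1/2}$ over $a\le X$ gives $\big(4\zeta(\frac12)^2+o(1)\big)\sqrt{X/q}$, as required.

\end{document}
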